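# Sigma models on moduli of bundles in every genus: Lax pairs, commuting charges and Costello's Ricci flow conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derryberry gave a Lax formulation for a sigma model on a moduli space of $G$-bundles over a curve, starting from a one-form with simple zeros and double poles. We extend his theorem to zeros and poles of arbitrary order and to arbitrary Lagrangian boundary conditions. In this generality, and in every genus, we prove that the holonomy charges Poisson commute. For simple $G$ we prove three more statements. Infinitely many of the charges are independent. The generalized Ricci flow of the target is the period flow conjectured by Costello. The Perelman operator of the target is a quantum Hitchin Hamiltonian.

## 1. Introduction

### 1.1 Setting

Let $G$ be a connected complex reductive group, with a nondegenerate invariant symmetric form $\langle\,,\rangle$ on its Lie algebra $\mathfrak g$. When $\mathfrak g$ is simple, define $\kappa$ by $\operatorname{tr}(\operatorname{ad}x\operatorname{ad}y)=\kappa\langle x,y\rangle$. Fix the following data.

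* A compact connected Riemann surface $C$ and a meromorphic one-form $\omega\neq0$.
* A decomposition $\operatorname{div}\omega=P_++P_--Q$ into effective divisors with pairwise disjoint supports and arbitrary multiplicities.
* A subalgebra $\mathfrak k\subset\mathfrak d=\mathfrak g\otimes H^0(\mathcal O_Q)$ that is Lagrangian for the form $\sum_{q\in Q}\operatorname{Res}_q\langle\,,\rangle\omega$. It may couple different poles.

Put $P=P_++P_-$ and $C^\circ=C\setminus(P\cup Q)$. Let $K\subset G(\mathcal O_Q)$ be the connected subgroup with Lie algebra $\mathfrak k$.

A *bundle* means a holomorphic $G$-bundle $E$ on $C$ with a trivialization over the subscheme $Q$, given up to $K$. A section of $\operatorname{ad}E$ is *admissible* if it is holomorphic near $Q$ and its restriction to $Q$ lies in $\mathfrak k$. Let $W(D)$ be the space of global admissible meromorphic sections with poles bounded by $D$. Call $E$ *regular* if
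$$W(P_+)=W(P_-)=0 .$$

The target is the moduli space $\mathcal M$ of regular bundles. Its points may have discrete automorphism groups. We therefore work on an arbitrary *chart* $M$, meaning a complex manifold carrying a family of regular bundles with bijective Kodaira–Spencer map. All constructions are natural and so descend to $\mathcal M$.

In §2 we show that the bundle on $C\times M$ has unique admissible connections $D^\pm$ along $M$ with poles bounded by $P_\pm$. Their difference
$$\phi=D^+-D^-:TM\longrightarrow W(P)$$
is an isomorphism. Define
$$(a,b)=\sum_{p\in P_+}\operatorname{Res}_p\langle a,b\rangle\omega,\qquad g(X,Y)=(\phi X,\phi Y),\qquad H(X,Y,Z)=([\phi X,\phi Y],\phi Z).$$
These tensors are holomorphic. We write $\nabla$ for the Levi-Civita connection of $g$, and $H(X,Y)$ for the vector dual to $H(X,Y,\cdot)$.

### 1.2 Previous results

These models were proposed by Costello and Yamazaki [CY].

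**Lax formulation.** Derryberry [D] treats any genus when $P$ is reduced, $Q=2Q_0$ with $Q_0$ reduced, and $\mathfrak k$ is the Dirichlet condition of vanishing on $Q_0$. General poles and boundary conditions are treated in genus zero in [BSV1, LV]. Benini, Schenkel and Vicedo [BSV2] treat any genus at the level of formal moduli problems, with boundary conditions given by divisors.

**Involution.** Poisson commutativity is known for rational and elliptic models [V, LW]. Krichever [K] and Levin, Olshanetsky and Zotov [LOZ] construct related Hamiltonian zero-curvature systems on general curves. For the canonical symplectic form of the higher-genus sigma model, involution is not proved in [D].

**Ricci flow.** Costello conjectured that the generalized Ricci flow of $(g,H)$ is an explicit linear flow of the periods of $\omega$ [D, §1.3]. In genus zero this follows from [DLSS, HLV]; see also [LW]. Lacroix, Levine and Wallberg [LLW] derive the flow for a large class of rational, trigonometric and elliptic models. There are also a holographic derivation [CL] and a four-dimensional Feynman diagram derivation for the principal chiral model [AY]. I know of no earlier proof of the geometric statement in genus at least two.

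**Perelman operator.** Bonelli, Lacroix, Pedroni and Tanzini [BLPT] conjecture that this operator is a quantum Hitchin Hamiltonian, for $SL_2$ in genus zero with simple poles and zeros. They check cases with up to six punctures. They expect an extension to higher rank and possibly to higher genus.

### 1.3 Results

Let $\sigma$ be a smooth map to $M$ from a surface with null coordinates $x^\pm=x^0\pm x$. Its Lax connection has components $L_\pm=(\sigma^*D^\pm)_{\partial_\pm}$ and depends on $z\in C^\circ$.

**Theorem A.** *The metric $g$ is nondegenerate and $dH=0$. For every $\sigma$,*
$$[L_+,L_-]=-\phi\Big(\nabla_+\partial_-\sigma+\tfrac12H(\partial_+\sigma,\partial_-\sigma)\Big).$$
*Hence $\sigma$ solves the equations of motion of the sigma model $(M,g,H)$ if and only if $L$ is flat for all $z\in C^\circ$.*

The phase space $\mathcal X$ consists of smooth loops $(\sigma,\nu):S^1\to TM$, where $\nu$ is the velocity. Let $u,v$ be tangent vectors to $\mathcal X$ that vary $\sigma$ by $X,Y$. The symplectic form of the sigma model is
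$$\Omega(u,v)=\tfrac12\oint\big(g(\nabla_u\nu,Y)-g(X,\nabla_v\nu)+H(\sigma',X,Y)\big)\,dx .$$
For a holomorphic class function $f$ on $G$ and $z\in C^\circ$, let $I_{f,z}$ be the value of $f$ on the holonomy of $L_x=L_+-L_-$ at $z$. These functions are conserved by Theorem A.

**Theorem B.** *(a) The functions $I_{f,z}$ have Hamiltonian vector fields and pairwise Poisson commute.*

*(b) If $\mathfrak g$ is simple and $\dim M>0$, there is a point of $\mathcal X$ at which infinitely many of the $dI_{f,z}$ are linearly independent.*

Costello's flow $(C_t,\omega_t)$ fixes all closed periods of $\omega$, and all periods between two points of $P_+$ or two points of $P_-$. It adds $t$ to the periods from $P_-$ to $P_+$. (The parameter in [D] is $-t$.) We construct it for small $t$ in §5.2. Let $\mathcal M_t$ be the corresponding moduli spaces, and put $H^2_{ij}=H_{ikl}H_j{}^{kl}$.

**Theorem C (Costello's conjecture).** *Let $\mathfrak g$ be simple. On the total space of the family $\mathcal M_t$ there is a holomorphic vector field $\mathcal V$, projecting to $\kappa\partial_t$, such that*
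$$\mathcal L_{\mathcal V}\,g=-2\operatorname{Ric}+\tfrac12H^2,\qquad \mathcal L_{\mathcal V}H=-dd^*H .$$
*Thus, after identifying the fibres by the local flow of $\mathcal V$, the family $(g_{\kappa\tau},H_{\kappa\tau})$ solves the generalized Ricci flow in the time $\tau$.*

In §6 we write out the Beilinson–Drinfeld construction on $M$. It makes the centre of the affine algebra at the critical level act by commuting differential operators. Let $T$ be the Segal–Sugawara field, expanded at each $p\in P_+$ in a coordinate $\zeta$ with $\omega=\zeta^nd\zeta$.

**Theorem D.** *Let $\mathfrak g$ be simple. With $|H|^2=H_{ijk}H^{ijk}$,*
$$\Delta-\tfrac14\Big(\operatorname{Scal}-\tfrac1{12}|H|^2\Big)=\sum_{p\in P_+}\operatorname{Res}_p\frac{T}{\omega}.$$

This is the identity proposed in [BLPT], stated on the whole target and for any rank and genus. I do not carry out their reduction by isometries or treat their winding sectors.

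**Examples in every genus.** Let $C$ be the curve $y^2=h(x)$ of genus $\gamma\ge1$, with $h(0)\ne0$, and let $\omega=x^\gamma dx/y$. Take $P_\pm=\gamma p_\pm$, where $p_\pm$ are the points over $x=0$. The divisor $Q$ is one double point or two simple points, according to the parity of $\deg h$. The $p_\pm$ are not Weierstrass points, so $h^0(P_\pm)=1$. The trivial bundle is therefore regular whenever $\mathfrak k$ is transverse to the constants $\mathfrak g\subset\mathfrak d$. This includes the Dirichlet and Yang–Baxter boundary conditions. The target has dimension $\gamma\dim G$.

**Sources of ideas.** That the Lax connection alone should govern the one-loop flow is Levine's idea [L]. The computations in §§5–6 are guided by the finite-dimensional theory of Ševera and Valach [SV]. No result of these two papers is used.

## 2. The two connections

Let $V_\pm=H^0(\operatorname{ad}E(P_\pm)/\operatorname{ad}E)$ be the spaces of polar parts.

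**Lemma 1.** *Let $E$ be regular, and let $(U_i)$ be an open cover of $C$ in which only $U_0$ meets $Q$. Every Čech 1-cocycle of $\operatorname{ad}E(P_\pm)$ is the coboundary of a unique cochain $(s_i)$ of that sheaf with $s_0$ admissible. The solution is holomorphic in families, including families of curves.*

*Proof.* Take the sign $+$. Uniqueness is the condition $W(P_+)=0$. Consider the connecting map
$$\delta:\mathfrak k\subset\mathfrak d\longrightarrow H^1(\operatorname{ad}E(P_+-Q)).$$
It is injective because $W(P_+)=0$. Under Serre duality, using $\langle\,,\rangle\omega$, the dual of its target is $H^0(\operatorname{ad}E(P_-))$. The annihilator of its image consists of the sections whose restriction to $Q$ lies in $\mathfrak k^\perp=\mathfrak k$. This space is $W(P_-)=0$, so $\delta$ is bijective.

The overlaps avoid $Q$, so the given cocycle defines a class in the target of $\delta$. That this class equals $\delta k$ says exactly that the cocycle is the coboundary of a cochain with $s_0|_Q=k$.

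Finally, $H^0(\operatorname{ad}E(P_+-Q))=0$. By Grauert's theorem the spaces $H^1$ form a vector bundle compatible with base change, and $\delta$ is a holomorphic bundle isomorphism. ∎

In particular, principal parts modulo $\operatorname{ad}E(P_\pm)$ can be prescribed at finitely many points outside $Q$, and they determine a unique admissible section. So **both polar-part maps $W(P)\to V_\pm$ are isomorphisms**.

Now take a family of regular bundles over $M$. A connection along $M$ is *admissible* if it is holomorphic near $Q$ and its connection form along $Q$ is $\mathfrak k$-valued. Locally on $M$, choose trivializations over the sets $U_i\times M$, extending the given one over $Q$. Apply Lemma 1 to the differences of the trivial connections. This gives the unique connections $D^\pm$.

Since $\mathfrak k$ is a subalgebra, $D^\pm$ preserve admissible sections. Their curvatures satisfy $F^\pm(X,Y)\in W(2P_\pm)$. In a trivialization near $P_+$ we write $D^\pm=d+A^\pm$.

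Let $a$ be a local section near $P_+$ with poles bounded by $P_+$. Reglue $E$ around $P_+$ by $s_{\rm in}=\operatorname{Ad}(e^{-\lambda a})s_{\rm out}$. The outer trivial connection $\partial_\lambda$ becomes $\partial_\lambda+a$ inside, so by uniqueness it is $D^+$. Thus
$$A^+(\partial_\lambda)=a,\qquad \phi(\partial_\lambda)\text{ has the polar part of }a\text{ at }P_+. \tag{1}$$
Also, $\phi X=0$ if and only if $X$ has a holomorphic admissible lift, that is, if and only if the first-order deformation along $X$ is trivial. So $\phi$ is the Kodaira–Spencer map, and it is bijective on a chart. Regularity is an open condition, so (1) also shows that every regular bundle lies in a chart.

We use two vanishing rules throughout.

* **(V1)** $(a,b)=0$ if, near $P_+$, one argument is holomorphic and the other has poles bounded by $P_+$.
* **(V2)** $(a,b)=0$ if $a,b$ are global admissible sections with poles only in the support of $P$ and, near $P_-$, one is holomorphic and the other has poles bounded by $P_-$.

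The first holds because $\omega$ vanishes on $P_+$. The second follows from the residue theorem, since isotropy of $\mathfrak k$ makes the total residue on $Q$ zero. For all tangent arguments they give
$$(F^\pm,\phi)=0,\qquad (F^+,F^+)=(F^-,F^-)=0. \tag{2}$$

**Comparison with [D].** Let $\chi$ be a cutoff function supported near $P_+$ and equal to $1$ in a smaller neighbourhood. The Dolbeault representative $\bar\partial\chi\cdot\phi X$ has the two primitives $\chi\phi X$ and $(\chi-1)\phi X$. Derryberry's integrals for the metric and the three-form then contain $\bar\partial(\chi^2)$ and $\bar\partial(2\chi^3-3\chi^2)$. By Stokes' theorem they equal $g$ and $-H$, up to a common constant. So Theorem A contains his theorem.

## 3. Proof of Theorem A

By (V1), $g$ is the pullback of the residue pairing on $V_+$. At a zero where $\omega=\zeta^nd\zeta$, this pairs $\mathfrak g\zeta^{-i}$ perfectly with $\mathfrak g\zeta^{i-n-1}$ for $1\le i\le n$. So $g$ is nondegenerate.

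**Proposition 2.** *The Bismut connections $\nabla^\pm_XY=\nabla_XY\pm\frac12H(X,Y)$ satisfy*
$$D^\pm_X(\phi Y)=\phi(\nabla^\pm_XY)\pm F^\pm(X,Y). \tag{3}$$
*Moreover,*
$$[\phi X,\phi Y]=\phi(H(X,Y))+F^+(X,Y)+F^-(X,Y). \tag{4}$$

*Proof.* We first show that $D^-_X(\phi Y)+F^-(X,Y)$ lies in $W(P)$. It is admissible. Near $P_+$ its poles are bounded by $P_+$, since $D^-$ is holomorphic there. Near $P_-$ write $D^-=D^+-\phi$, with $D^+$ holomorphic. Modulo sections with poles bounded by $P_-$,
$$D^-_X(\phi Y)\equiv-[\phi X,\phi Y],\qquad F^-(X,Y)\equiv[\phi X,\phi Y].$$
This proves the claim. Symmetrically, $D^+_X(\phi Y)-F^+(X,Y)\in W(P)$.

So (3) defines two connections $\nabla^\pm$ on $TM$, which we now identify. By (2), both preserve $g$. Subtracting the two cases of (3) gives
$$\phi(\nabla^+_XY-\nabla^-_XY)=[\phi X,\phi Y]-F^+(X,Y)-F^-(X,Y).$$
Pairing with $\phi Z$ gives $\nabla^+_XY-\nabla^-_XY=H(X,Y)$, and hence (4).

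Let $d^\pm$ be the covariant exterior derivatives of $D^\pm$. The torsions satisfy $\phi(T^\pm)=d^\pm\phi\mp2F^\pm$. We have
$$F^+-F^-=d^-\phi+\tfrac12[\phi\wedge\phi]=\tfrac12(d^+\phi+d^-\phi), \tag{5}$$
so $T^++T^-=0$. The average of $\nabla^\pm$ is therefore the Levi-Civita connection. ∎

In a trivialization near $P_+$ put $\operatorname{cs}(A)=(A\wedge dA)+\frac13(A\wedge[A\wedge A])$. Substitute $A^+=A^-+\phi$. The terms of degree at most one in $\phi$ vanish by (V1). Using (5) and (2),
$$\operatorname{cs}(A^+)=(\phi\wedge d^-\phi)+\tfrac13(\phi\wedge[\phi\wedge\phi])=-\tfrac16(\phi\wedge[\phi\wedge\phi])=-H. \tag{6}$$
Hence $dH=-(F^+\wedge F^+)=0$.

Finally, $L_-=D^+_{\partial_-}-\phi(\partial_-\sigma)$. By (3),
$$[L_+,L_-]=F^+(\partial_+\sigma,\partial_-\sigma)-D^+_{\partial_+}\phi(\partial_-\sigma)=-\phi(\nabla^+_+\partial_-\sigma).$$
Since $\phi$ is injective, Theorem A follows. ∎

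## 4. Proof of Theorem B

### 4.1 The symplectic form

Put $\eta_\pm=\frac12(\nu\pm\sigma')$. Then
$$L_x=D^-_x+\phi\eta_+=D^+_x+\phi\eta_- .$$
For a tangent vector $u$ over $X$, define the covariant variations $\ell^\pm_u=[D^\pm_u,L_x]$. By (3),
$$\ell^\pm_u=\phi(\nabla^\pm_u\eta_\mp)\pm F^\pm(X,\eta_\pm),\qquad \ell^-_u-\ell^+_u=L_x(\phi X). \tag{7}$$
In particular, near $P_\mp$ the section $\ell_u^\pm$ has poles bounded by $P_\mp$. We claim that
$$\Omega(u,v)=\oint\big((\ell^-_u,\phi Y)-(\phi X,\ell^+_v)\big)\,dx. \tag{8}$$
By (2) and (7), the integrand is $g(\nabla^-_u\eta_+,Y)-g(X,\nabla^+_v\eta_-)$. Use $\nabla_u\sigma'=\nabla_xX$, $\nabla_v\sigma'=\nabla_xY$ and $\eta_+-\eta_-=\sigma'$. The result is the integrand of $\Omega$ plus $\frac12\partial_x\,g(X,Y)$, which proves (8).

### 4.2 Involution

Let $I=I_{f,z}$, and let $h_x$ be the holonomy based at $x$. Define $m(x)$ by
$$\langle m(x),y\rangle=-\tfrac{d}{d\epsilon}f(h_xe^{\epsilon y})\big|_{\epsilon=0}.$$
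Then $m$ is periodic and parallel for $L_x$ at $z$. The variation formula for holonomy reads
$$dI(v)=\oint\langle m,\ell^+_v(z)\rangle\,dx. \tag{9}$$

By Lemma 1 there are unique sections $\mu_\pm(x)\in W(P_\pm+z)$ with $\operatorname{Res}_z\mu_\pm\omega=m(x)$. Their difference is $\mu_+-\mu_-=\phi X$ for a unique vector field $X$ along $\sigma$. Since $m$ is parallel, $L_x\mu_\pm$ is holomorphic at $z$.

For any $u$ over $X$, (7) gives
$$\ell^-_u+L_x\mu_-=\ell^+_u+L_x\mu_+ .$$
Near $P_+$ the left side has poles bounded by $P_+$. Near $P_-$ the right side has poles bounded by $P_-$. So this section lies in $W(P)$. Adding $2Z$ to $\nabla_u\nu$ adds $\phi Z$ to it. There is therefore a unique $u$ over $X$ with
$$\ell^\pm_u=-L_x\mu_\pm . \tag{10}$$

Insert (10) in (8), integrate by parts, and use (7):
$$\Omega(u,v)=\oint\big((\mu_-,\ell^-_v)-(\mu_+,\ell^+_v)\big)\,dx .$$
The first term vanishes by (V1). The form $\langle\mu_+,\ell^+_v\rangle\omega$ is holomorphic at $P_-$ and has total residue zero on $Q$. So $-(\mu_+,\ell_v^+)=\langle m,\ell^+_v(z)\rangle$. By (9), $\Omega(u,\cdot)=dI$, and $u$ is the Hamiltonian vector field of $I$.

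Let $I'=I_{f',w}$ with $w\neq z$, and let $m'$ be its parallel section. By (9) and (10),
$$dI'(u)=-\oint\langle m',(L_x\mu_+)(w)\rangle\,dx=0 .$$
The case $w=z$ follows by continuity in $w$. This proves (a).

### 4.3 Independence

Fix a point $E$ of $M$ and a point $p\in P_+$ of multiplicity $n$, with local coordinate $\zeta$. Choose tangent vectors $X_1,\dots,X_d$ such that the coefficients $y_i$ of $\zeta^{-n}$ in $\phi X_i$ are regular semisimple and span $\mathfrak g$, with $\langle y_1,y_1\rangle\ne0$.

Let $\sigma$ be the constant loop at $E$, and let $\nu=2\sum\chi_i(x)X_i$. Here the $\chi_i$ are nonzero smooth real functions supported in disjoint intervals, with $\oint\chi_1=c$ and $\oint\chi_i=0$ for $i>1$. The holonomy is $\exp(-c\,\phi X_1(z))$.

Take $f=\operatorname{tr}\operatorname{Ad}$. We can choose $c$ so that $z\mapsto I_{f,z}$ is nonconstant, because its second derivative in $c$ at $0$ is $\kappa\langle\phi X_1,\phi X_1\rangle$, which has a pole. Then $m\ne0$ for all $z$ outside a discrete subset of $C^\circ$.

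Suppose $\sum c_j\,dI_{f,z_j}=0$ for distinct points $z_j$ outside that subset. The same combination of Hamiltonian vector fields then vanishes. By (10), $\mu=\sum c_j\mu_-^{(j)}$ satisfies $L_x\mu=0$. It is holomorphic at $p$ for every $x$.

On the $i$-th interval, with initial point $x_i$,
$$\mu(x)=\exp(-s\operatorname{ad}\phi X_i)\,\mu(x_i),\qquad s=\int_{x_i}^x\chi_i .$$
The negative Laurent coefficients of the right side are entire in $s$ and vanish on an interval. So $(\operatorname{ad}\phi X_i)^k\mu(x_i)$ is holomorphic at $p$ for all $k$.

Near $p$, the bundle $\operatorname{ad}E$ is the direct sum of the kernel and image of $\operatorname{ad}(\zeta^n\phi X_i)$, and this operator is invertible on its image. The image component of $\mu(x_i)$ is thus divisible by $\zeta^{nk}$ for all $k$, so it is zero.

Hence $\mu$ is independent of $x$ and commutes with every $\phi X_i$. If $\mu\neq0$, its leading coefficient at $p$ would commute with all $y_i$, which is impossible. So $\mu=0$, and its residues give $c_j=0$. This proves (b). ∎

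## 5. Proof of Theorem C

Let $\xi$ be the meromorphic vector field on $C$ with $\omega(\xi)=1$. At each $p\in P_+$ choose a coordinate with $\omega=\zeta^nd\zeta$, where $n=n_p$. Let $U$ be a union of small disjoint coordinate discs around these points. Shrink $M$ and trivialize the bundle over $U\times M$. Then $\xi=\zeta^{-n}\partial_\zeta$ acts on sections, and $(\xi a,b)=-(a,\xi b)$.

Write $a_<$ and $a_\ge$ for the polar and regular parts of $a$ at $P_+$. The map $X\mapsto(\phi X)_<$ identifies $TM$ isometrically with the trivial bundle with fibre
$$V=\bigoplus_{p\in P_+}\ \bigoplus_{i=1}^{n_p}\mathfrak g\,\zeta^{-i}.$$
Thus $\phi v=v+rv$, where $rv$ is holomorphic. Define
$$\theta(w)=\operatorname{tr}_V\big(v\mapsto[rv,w]_<\big),\qquad N(X,Y)=(\xi A^-(X),\phi Y).$$
Both depend on the trivialization. We will express the Ricci tensor and the variation of $(g,H)$ through them.

### 5.1 The Ricci tensor

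For holomorphic $b$ and $w\in V$,
$$\operatorname{tr}_V\big(v\mapsto[[b,v]_\ge,w]_<\big)=-\kappa(\xi b,w). \tag{11}$$
To see this, take $b=x\zeta^k$ and $w=y\zeta^{-j}$. The operator shifts degrees by $k-j$, so both sides vanish unless $k=j$. If $k=j$, it acts as $-\operatorname{ad}y\operatorname{ad}x$ on $\mathfrak g\zeta^{-i}$ for $1\le i\le j$, and as zero on the other summands. Both sides then equal $-j\kappa\langle x,y\rangle$.

Let $R^-$ be the curvature of $\nabla^-$, and put $\operatorname{Ric}^-(X,Y)=\operatorname{tr}(Z\mapsto R^-(Z,X)Y)$.

**Proposition 3.** $\operatorname{Ric}^-(X,Y)=(\nabla^-_X\theta)(Y)-\kappa N(X,Y)$.

*Proof.* Put $b=A^-(X)$, and apply (3) to a constant section $v\in V$. The polar part of (3) shows that $\nabla^-$ is the connection induced by $D^-$ on polar parts. Thus
$$\nabla^-_Xv=[b,v]_<,\qquad R^-(X,Y)v=[F^-(X,Y),v]_< . \tag{12}$$
The regular part of (3) gives
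$$F^-(v,X)=(D_Xr)v+[b,v]_\ge,\qquad\text{where}\quad (D_Xr)v=D^-_X(rv)-r(\nabla^-_Xv).$$
Therefore
$$\operatorname{Ric}^-(X,w)=\operatorname{tr}_V\big(v\mapsto[(D_Xr)v,w]_<\big)+\operatorname{tr}_V\big(v\mapsto[[b,v]_\ge,w]_<\big).$$
By the Jacobi identity, the action of holomorphic germs on polar parts is parallel for $D^-$. So the first trace is $(\nabla^-_X\theta)(w)$. The second is $-\kappa(\xi b,w)$ by (11). Since $\xi b$ has poles bounded by $P_+$, (V1) gives $(\xi b,w)=N(X,w)$. ∎

### 5.2 The period flow

Cut $C$ along a circle in each disc of $U$, leaving an overlapping collar. Let $\psi_t$ be the time-$t$ flow of $\xi$ near these circles. Form $C_t$ by gluing the inner point $y$ to the outer point $\psi_t(y)$.

Since $\psi_t^*\omega=\omega$, we obtain a form $\omega_t$ on $C_t$. The data $P_\pm$, $Q$ and $\mathfrak k$ carry over unchanged. The integral of $\omega_t$ along a path gains $t$ at each inward crossing and loses $t$ at each outward crossing. So this is Costello's flow.

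Glue the bundles along $\psi_t$ using the chosen trivialization. After shrinking, $M$ is then a chart of $\mathcal M_t$ for all small $t$. This gives a local vector field $\partial_t$ on the total space. The same surgery produces $C_{t+s}$ from $C_t$, so it suffices to compute at $t=0$. A dot denotes the $t$-derivative in the inner coordinates and trivialization. In these, the pairing $(\,,)$ does not depend on $t$.

**Proposition 4.** *Put $\beta(X,Y)=N(X,Y)-N(Y,X)$. Then*
$$\dot g(X,Y)=N(X,Y)+N(Y,X),\qquad \dot H=d\beta .$$

*Proof.* On the outer piece the bundle does not depend on $t$. Let $B$ be the $t$-derivative of $D^+$ there. It is a one-form on $M$ with values in admissible holomorphic sections over the outer piece. Differentiating $A^+_{\rm in}=\psi_t^*A^+_{\rm out}$ gives
$$\dot A^+=B+\xi A^+ .$$
So $B$ extends meromorphically over $C$, with poles only at the points of $P_+$. By (V2),
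$$(B,\phi)=(B,F^+)=0 . \tag{13}$$

The form $\dot A^-$ is holomorphic near $P_+$. Hence
$$(\dot\phi X,\phi Y)=(\dot A^+X,\phi Y)=(\xi A^+X,\phi Y)=(\xi\phi X,\phi Y)+N(X,Y).$$
Symmetrizing removes the first term on the right and gives $\dot g$.

The variation of $\operatorname{cs}$ at $A^+$ in a direction $a$ is $2(a\wedge F^+)+d(a\wedge A^+)$. It vanishes for $a=\xi A^+$, because it is then the residue of an exact differential in $\zeta$. So (6) and (13) give
$$\dot H=-d(B\wedge A^+)=-d(B\wedge A^-).$$
Both $\dot A^+$ and $\xi A^-$ have poles bounded by $P_+$. By (V1),
$$(BX,A^-Y)=-(\xi A^+X,A^-Y)=(A^+X,\xi A^-Y)=N(Y,X).$$
Thus $-(B\wedge A^-)=\beta$. ∎

### 5.3 The vector field

Expanding $\nabla^-=\nabla-\frac12H$ gives the standard identities
$$\operatorname{Ric}^-=\operatorname{Ric}-\tfrac14H^2+\tfrac12d^*H,\qquad (\nabla^-_X\theta)(Y)=(\nabla_X\theta)(Y)+\tfrac12H(X,Y,\theta^\sharp),$$
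where $(d^*H)_{jk}=-\nabla^iH_{ijk}$. By Proposition 4, the symmetric and antisymmetric parts of Proposition 3 are
$$2\operatorname{Ric}-\tfrac12H^2=\mathcal L_{\theta^\sharp}g-\kappa\dot g,\qquad d^*H=d\theta+\iota_{\theta^\sharp}H-\kappa\beta .$$
Applying $d$ to the second gives $dd^*H=\mathcal L_{\theta^\sharp}H-\kappa\dot H$. So
$$\mathcal V=\kappa\,\partial_t-\theta^\sharp$$
satisfies both equations of Theorem C.

It remains to show that these local vector fields agree. At a given point, $\mathcal V$ depends only on the trivialization of that one bundle over $U$. Any two such trivializations are joined by a path, since $G$ is connected. So consider an infinitesimal change $s\mapsto s+\epsilon[b,s]$ of the components of sections, with $b$ holomorphic.

In the old components, the new purely polar representative of $v$ is $v-\epsilon[b,v]_\ge$. Hence $rv$ changes by $\epsilon[b,v]_\ge$. By (11), $\theta^\sharp$ changes by $-\epsilon\kappa(\xi b)_<$.

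The gluing acquires the factor $e^{-\epsilon b}\,\psi_t^*e^{\epsilon b}$, which is $\exp(t\epsilon\,\xi b)$ to first order. By (1), $\partial_t$ changes by $-\epsilon(\xi b)_<$.

The two changes cancel in $\mathcal V$. This proves Theorem C. ∎

## 6. Proof of Theorem D

### 6.1 The quantum Hitchin operators

Let $\mathfrak L=\bigoplus_{p\in P_+}\mathfrak g((\zeta))=\mathfrak L_<\oplus\mathfrak L_\ge$. Let $\widehat M\to M$ be the bundle of formal trivializations at the points of $P_+$. Functions on it are required to depend on finite jets. Infinitesimal regluing by $e^{-\lambda a}$, as in (1), gives the usual Lie algebra homomorphism $\rho$ from $\mathfrak L$ to vector fields on $\widehat M$.

At a point of $\widehat M$, let $\mathcal W\subset\mathfrak L$ be the space of Laurent expansions of sections in $\bigcup_kW(kP_++P_-)$. By Lemma 1 it is the graph of a map $r:\mathfrak L_<\to\mathfrak L_\ge$, which extends the map $r$ of §5.

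Write $\operatorname{ad}a$ in blocks $a_{ij}$ with respect to $\mathfrak L_<\oplus\mathfrak L_\ge$. The block $a_{12}:\mathfrak L_\ge\to\mathfrak L_<$ has finite rank. Put $\theta(a)=-\operatorname{tr}(a_{12}r)$. This extends the previous $\theta$ and vanishes on $\mathfrak L_\ge$.

The field $\rho(a)$ moves $\mathcal W$ by $-\operatorname{ad}a$, so
$$\rho(a)r=-a_{21}-a_{22}r+ra_{11}+ra_{12}r .$$
Cyclicity of the trace gives
$$\rho(a)\theta(b)-\rho(b)\theta(a)-\theta([a,b])=\operatorname{tr}(b_{12}a_{21}-a_{12}b_{21})=\kappa(\xi a,b).$$
The last equality is the count used for (11). Therefore $J(a)=\rho(a)-\frac12\theta(a)$ satisfies
$$[J(a),J(b)]=J([a,b])-\tfrac\kappa2\sum_{p\in P_+}\operatorname{Res}_p\langle da,b\rangle .$$
This is a smooth representation at the critical level. Its $\mathfrak L_\ge$-invariants are the functions on $M$. So the centre of the completed enveloping algebra acts on them by commuting differential operators.

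The term $\operatorname{tr}(a_{12}r)$ is the standard action on the determinant line of $\mathcal W\to\mathfrak L/\mathfrak L_\ge$ [SW]. Thus this is the construction of [BD] on a square root of the determinant of cohomology, in its trivialization over the regular locus.

Let $x_\alpha$ be an orthonormal basis of $\mathfrak g$, and put
$$J_\alpha(\zeta)=\sum_kJ(x_\alpha\zeta^k)\,\zeta^{-k-1},\qquad T=\sum_\alpha:\!J_\alpha(\zeta)^2\!:d\zeta^2 .$$
The coefficients of $T$ are central at the critical level [F, Ch. 3]. The element $S=\sum_p\operatorname{Res}_pT/\omega$ involves the pairs of modes with $k+l=-n_p-1$. Nonnegative modes kill functions on $M$. So on such functions
$$S=\sum_iJ(v_i)^2,$$
where $v_i$ is an orthonormal basis of $V$. From now on repeated indices are summed.

### 6.2 Reduction to a scalar identity

Fix a point of $\widehat M$. Choose a local section through it that is tangent there to $\rho(V)$, and compute at that point. The formulas of §5.1 hold equally for formal trivializations.

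By (1), $A^+(v)=v$ at this point, so $A^-(v)=-rv$. Put $r_i=rv_i$ and $\Gamma_{ijk}=([r_i,v_j],v_k)$, which is skew in $j,k$. From the definitions and (12),
$$\theta(v_j)=\Gamma_{iji},\qquad \nabla_{v_i}v_i=-\Gamma_{iik}v_k=\theta^\sharp,\qquad \operatorname{tr}N=(r_i,\xi v_i).$$
Hence $v_iv_i=\Delta+\theta^\sharp$ and $v_i(\theta(v_i))=\operatorname{div}\theta+|\theta|^2$. This gives
$$S=\Delta-\tfrac14\big(2\operatorname{div}\theta+|\theta|^2\big).$$
The trace of Proposition 3 is
$$\operatorname{Scal}^-:=\operatorname{Scal}-\tfrac14|H|^2=\operatorname{div}\theta-\kappa\operatorname{tr}N .$$
So Theorem D is equivalent to
$$\operatorname{Scal}^-+2\kappa\operatorname{tr}N+|\theta|^2=\tfrac16|H|^2 . \tag{14}$$

### 6.3 Proof of the scalar identity

We compute $q=([\phi v_i,\phi v_j],[\phi v_i,\phi v_j])$ in two ways. By (4), (2) and (12),
$$q=|H|^2+2\big(F^-(v_i,v_j),[\phi v_i,\phi v_j]\big)=|H|^2-2\operatorname{Scal}^- . \tag{15}$$

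Next substitute $\phi v_i=v_i+r_i$, and put $c_{ijk}=([v_i,v_j],v_k)$. By (V1), $H_{ijk}=c_{ijk}+\Gamma_{ijk}+\Gamma_{jki}+\Gamma_{kij}$. Therefore
$$|H|^2=|c|^2+6c_{ijk}\Gamma_{ijk}+3\Gamma_{ijk}\Gamma_{ijk}+6\Gamma_{ijk}\Gamma_{jki}. \tag{16}$$
Likewise $q=q_0+q_1+q_2$, where $q_k$ has degree $k$ in $r$.

Let $\Pi$ be the orthogonal projection onto $V$. It keeps the degrees $-n,\dots,-1$ at each point. For $v=y\zeta^{-l}\in V$, the identity $\sum_\alpha(\operatorname{ad}x_\alpha)^2=\kappa$ gives
$$[v_j,[v_j,v]]=\kappa n\,\zeta^{-n-1}v,\qquad [v_j,\Pi[v_j,v]]=\kappa(n-l)\,\zeta^{-n-1}v .$$
Both are orthogonal to $V$, so $q_0=|c|^2=0$. The second minus the first is $\kappa\,\xi v$. By invariance of the pairing,
$$q_1=-4(r_i,[v_j,[v_j,v_i]]),\qquad c_{ijk}\Gamma_{ijk}=-(r_i,[v_j,\Pi[v_j,v_i]]).$$
Hence $q_1=4c_{ijk}\Gamma_{ijk}+4\kappa\operatorname{tr}N$.

Finally,
$$q_2=2([r_i,v_j],[r_i,v_j])+2([r_i,v_j],[v_i,r_j])+2([r_i,r_j],[v_i,v_j]).$$
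Each $[r_i,v_j]$ has poles bounded by $P_+$ and polar part $\Gamma_{ijk}v_k$. So the first two pairings are $\Gamma_{ijk}\Gamma_{ijk}$ and $\Gamma_{ijk}\Gamma_{jki}$. By the Jacobi identity the third is
$$-([r_j,v_i],[r_i,v_j])+([r_i,v_i],[r_j,v_j])=\Gamma_{ijk}\Gamma_{jki}+|\theta|^2 .$$
Adding these terms and using (16),
$$q=\tfrac23|H|^2+4\kappa\operatorname{tr}N+2|\theta|^2 .$$
Comparison with (15) gives (14). This proves Theorem D. ∎
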